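\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{times,amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Counter Machines and Commutators for Skew-Linear Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of three theorems of K\"uhne, Pendavingh and Yashfe:
\begin{itemize}
\item It is undecidable whether a matroid is representable over a division
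ring. This remains so if the characteristic is prescribed, and even for one
suitable division ring.
\item A multilinear characteristic set can be infinite without containing $0$.
\item Some skew-linear matroid has no multilinear representation.
\end{itemize}
The first and third were originally deduced from combinatorial group theory
and embedding theorems for division rings. Here both come from one explicit
division ring of differential operators, in which commutators with four fixed
elements shift and read an arbitrary array of scalars.
\end{abstract}

\maketitle

\section{Introduction}

Von Staudt's construction turns polynomial equations into point configurations.
The hard part of applying it over division rings is to produce a division ring
in which the equations can be solved. In this paper we choose equations whose
solutions can be written down: they are bilinear forms, and their coefficients
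record which computations of a counter machine run forever.

\subsection{Results}
We prove the three main results of \cite{KPY}.
\begin{enumerate}
\item Representability of matroids is undecidable over the class of all
division rings, over the division rings of any given characteristic, and over a
certain single division ring (Theorem~\ref{thm:undec}).
\item Some multilinear characteristic set is infinite and omits $0$, while
every one that contains $0$ is infinite (Theorem~\ref{thm:char}).
\item There is a skew-linear matroid that is not multilinear
(Theorem~\ref{thm:nonmulti}).
\end{enumerate}
The simplification concerns mainly (1) and (3). In \cite{KPY}, statement (1) is
deduced from Macintyre's theorem on the word problem for division rings
\cite{Mac73}, which in turn rests on the Novikov--Boone theorem and on Cohn's
theory of division rings. Statement (3) is deduced from the failure of residual
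finiteness for the Baumslag--Solitar group $\mathrm{BS}(2,3)$, Mal'cev's theorem
on linear groups, and the Lewin--Lewin embedding of torsion-free one-relator
groups in division rings.

None of these results is used here. Besides linear algebra, our proofs of (1)
and (3) need only two classical facts, stated in Section~\ref{sec:prelim}:
\begin{enumerate}[(a)]
\item Ore's construction of division rings of fractions.
\item For (1) only, the undecidability of halting for two-counter machines.
\end{enumerate}
We also reduce the von Staudt construction to a single type of equation,
encoded by a single collinearity.

\subsection{Related work}
The passage from a system of equations to a finite family of matroids follows
\cite{KPY}. Our version of it is Hall's coordinatization of a plane by the
ternary operation $ab+c$ \cite{Hal43}. The proof of (2) is that of \cite{KPY},
with their verification of an explicit matroid replaced by the pigeonhole
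principle. We do not recover their additional information that one specific
matroid is multilinear in every prime characteristic.

The equations we attach to a machine are the standard Minsky relations from
semigroup theory, in the form with two commuting pairs of letters
\cite[Section~3]{Sap15}. The idea of imposing such relations on iterated
commutators is due to Slobodskoi and Kharlampovich; see
\cite[Section~6.1]{Sap15} and \cite{KS95}, and \cite{Kha89} for Lie algebras.
One could also reach Macintyre's theorem by combining Bokut's Lie algebra with
undecidable word problem \cite{Bok72} with Cohn's embedding of enveloping
algebras in division rings \cite{Coh61}. Our contribution is the explicit model
in Proposition~\ref{prop:ring}, which makes both of those theorems unnecessary,
together with the observation that the same model proves (3).

Statement (3) answers a question of Pendavingh and van Zwam \cite{PvZ13}.
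Statement (1) is applied in \cite{BGILPS}, and has analogues for multilinear
matroids \cite{KY22} and algebraic matroids \cite{BY26}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:VS} translates
equations into matroids. Section~\ref{sec:undec} constructs the division ring
and proves (1). Sections~\ref{sec:char} and~\ref{sec:nonmulti} prove (2) and (3),
and are independent of each other.

\section{Representations, fractions and machines}\label{sec:prelim}

Rings have an identity, $\N=\{0,1,2,\dots\}$, and $[a,b]=ab-ba$.

\subsection{Representations of matroids}
\begin{defn}
Let $M$ be a matroid, $D$ a division ring and $c\ge1$. A \emph{representation
of order $c$} of $M$ over $D$ assigns to each element $e$ a subspace $W_e$ of a
right $D$-vector space, so that
\[
\dim\sum_{e\in S}W_e=c\cdot\rk_M(S)\qquad\text{for every set $S$ of elements.}
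\]
If $c=1$, we say that $M$ is \emph{representable over $D$}, and call $M$
\emph{skew-linear}. If $D$ is a field and $c$ is arbitrary, we call $M$
\emph{multilinear} over $D$.
\end{defn}

\subsection{Division rings of fractions}
A domain $R$ is \emph{left Ore} if $Rf\cap Rg\ne0$ for all nonzero $f,g\in R$.
Commutative domains are examples.

\begin{theorem}[Ore; see {\cite[\S10]{Lam99}}]\label{thm:ore}
A left Ore domain $R$ embeds in a division ring in which any finitely many
elements can be written as $s^{-1}r_1,\dots,s^{-1}r_n$ with $s,r_i\in R$.
\end{theorem}

\subsection{Counter machines}
A \emph{two-counter machine} has states $0,\dots,r$, and its configurations are
triples $(q,m,n)$ consisting of a state and two counters $m,n\in\N$. It halts on
reaching state $0$. Every other state carries one instruction, which is one of
the following or its analogue for the counter $n$:
\begin{itemize}
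\item add $1$ to $m$ and go to state $q'$;
\item if $m=0$ go to state $q'$; otherwise subtract $1$ from $m$ and go to state $q''$.
\end{itemize}

\begin{theorem}[Minsky {\cite[Chapter~14]{Min67}}; see also {\cite[Section~2.2]{Sap15}}]
\label{thm:minsky}
There is a two-counter machine for which no algorithm decides, given $N\in\N$,
whether the machine halts when started at $(1,N,0)$.
\end{theorem}

\section{A von Staudt construction with one type of equation}\label{sec:VS}

By a \emph{system} we mean a finite set of polynomial equations with integer
coefficients in noncommuting unknowns.

\begin{theorem}\label{thm:VS}
From a system $\PP$ one can compute a finite set $\M(\PP)$ of rank $3$ matroids
such that, for every division ring $D$:
\begin{enumerate}[(i)]
\item If $\PP$ is solvable in $D$, some member of $\M(\PP)$ is representable over $D$.
\item If some member of $\M(\PP)$ has a representation of order $c$ over $D$,
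then $\PP$ is solvable in the matrix ring $M_c(D)$.
\end{enumerate}
\end{theorem}

\subsection{The construction}
The idea is that $w_l=w_iw_j+w_k$ holds exactly when the points $(0,w_k)$ and
$(w_j,w_l)$ lie on a line of slope $w_i$.

Move negative terms across the equality signs, and name each intermediate sum
and product by a new unknown. This does not affect solvability in any ring. We
may therefore assume that $\PP$ involves symbols $w_i$ $(i\in I)$, among them the
constants $w_0=0$ and $w_1=1$, and that each equation has the form
\[
w_l=w_iw_j+w_k.
\]
We include in $\PP$ the trivial equations
\begin{equation}\label{eq:trivial}
w_i=w_iw_1+w_0,\qquad w_i=w_1w_i+w_0\qquad(i\in I).
\end{equation}
Take a ground set consisting of \emph{points} $p_{ij}$ $(i,j\in I)$ and
\emph{directions} $d_i$ $(i\in I)$ and $d_\infty$. Let $\M(\PP)$ be the set of all
matroids on it such that, for all $i,j\in I$:
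\begin{enumerate}[(A)]
\item $\{p_{ij},d_0,d_\infty\}$, $\{p_{00},d_i,d_\infty\}$,
$\{p_{00},p_{11},d_0\}$ and $\{p_{00},p_{11},d_\infty\}$ are bases;
\item $\{d_0,d_i,d_\infty\}$, $\{p_{i0},p_{ij},d_\infty\}$ and
$\{p_{0j},p_{ij},d_0\}$ have rank at most $2$;
\item $\{p_{0k},p_{jl},d_i\}$ has rank at most $2$ whenever $w_l=w_iw_j+w_k$ is in $\PP$.
\end{enumerate}
This set can be computed by exhaustive search.

\subsection{Proof of Theorem \ref{thm:VS}}
For blocks in $M_c(D)$, column operations give
\begin{equation}\label{eq:rank}
\begin{aligned}
\rk\begin{bmatrix}1&1&0\\a&a'&1\\b&b'&e\end{bmatrix}
 &=2c+\rk\bigl(b'-b-e(a'-a)\bigr),\\
\rk\begin{bmatrix}1&1&0\\a&a'&0\\b&b'&1\end{bmatrix}
 &=2c+\rk(a'-a).
\end{aligned}
\end{equation}

(i) Given a solution in $D$, consider the column vectors
\[
p_{ij}=(1,w_i,w_j)^T,\qquad d_i=(0,1,w_i)^T,\qquad d_\infty=(0,0,1)^T.
\]
Their matroid satisfies (A), (B) and (C), by inspection and by \eqref{eq:rank}
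with $c=1$.

(ii) Use the subspaces of the basis $p_{00},d_0,d_\infty$ as the three coordinate
summands of $D^{3c}$, and write each subspace of the representation as the span
of a column of three $c\times c$ blocks. By (A), all three blocks of $p_{11}$ are
invertible, so we can choose bases of the summands for which $p_{11}=(1,1,1)^T$.
Also by (A), the first block of $p_{ij}$ and the second block of $d_i$ are
invertible, and by (B) the first block of $d_i$ is zero. After rescaling columns
on the right,
\[
p_{ij}=(1,a_{ij},b_{ij})^T,\qquad d_i=(0,1,e_i)^T,\qquad e_0=0 .
\]
By (B) and \eqref{eq:rank}, the block $a_{ij}$ depends only on $i$ and the block
$b_{ij}$ only on $j$. Call them $a_i$ and $b_j$, so that $a_0=b_0=0$ and
$a_1=b_1=1$. Now (C) and \eqref{eq:rank} give
\[
b_l=e_ia_j+b_k\qquad\text{for each equation } w_l=w_iw_j+w_k\text{ of }\PP.
\]
The first equation in \eqref{eq:trivial} yields $b_i=e_i$, and the second then
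yields $b_i=e_1a_i=a_i$. Hence $w_i=a_i=b_i=e_i$ is a solution of $\PP$. \qed

\section{Undecidability over division rings}\label{sec:undec}

\begin{theorem}\label{thm:undec}
For every field $K$ there is a division ring $D_K\supseteq K$ with the following
property. If $\mathcal D$ is any class of division rings containing $D_K$, then
no algorithm decides whether a given matroid of rank $3$ is representable over
some member of $\mathcal D$.
\end{theorem}

The three assertions of \cite[Theorem~4.1]{KPY} are the cases in which
$\mathcal D$ consists of all division rings, of those with the same
characteristic as $K$, or of $D_K$ alone.

\subsection{Arrays of commutators}
Let $x,y,u,v$ be elements of any ring such that
\begin{equation}\label{eq:comm}
[x,y]=[x,v]=[u,y]=[u,v]=0 .
\end{equation}
We use capital letters for the corresponding commutator maps:
\[
Xt=[x,t],\qquad Yt=[y,t],\qquad Ut=[u,t],\qquad Vt=[v,t].
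\]
By \eqref{eq:comm} and the Jacobi identity, each of $X,U$ commutes with each of
$Y,V$. Define the \emph{array} of an element $t$ by
\[
t[m,n]=UVX^mY^nt\qquad(m,n\in\N).
\]
Reordering commuting maps, we find
\begin{equation}\label{eq:array}
\begin{aligned}
(Xt)[m,n]&=t[m+1,n], &\qquad t[0,n]&=VY^n(Ut),\\
(Yt)[m,n]&=t[m,n+1], &\qquad t[m,0]&=UX^m(Vt).
\end{aligned}
\end{equation}
Thus $X$ and $Y$ shift the array, while $Ut$ and $Vt$ determine its two edges.

\subsection{The division ring}
We now construct a division ring in which every array of scalars occurs. The
following lemma is standard, and we include its short proof.

\begin{lemma}\label{lem:ore}
Let $\delta_1,\delta_2,\dots$ be a finite or infinite sequence of commuting
derivations of a left Ore domain $R$. The differential polynomial ring
$R[z_1,z_2,\dots]$, generated by $R$ and commuting elements $z_i$ subject to
$[z_i,r]=\delta_i(r)$ for $r\in R$, is a left Ore domain containing $R$.
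\end{lemma}

\begin{proof}
This ring is obtained by adjoining the $z_i$ one at a time, with $\delta_i$ acting
on the coefficients of polynomials in $z_1,\dots,z_{i-1}$, and taking the union.
So it suffices to treat one variable $z$. The ring $R[z]$ is a free left
$R$-module on $1,z,z^2,\dots$, and is a domain because leading coefficients
multiply. Let $f,g$ be nonzero of degree at most $n$. The $2n+2$ elements
$z^if,z^ig$ $(0\le i\le n)$ lie in a free left $R$-module of rank $2n+1$. They are
therefore dependent over the division ring of Theorem~\ref{thm:ore}, and so over
$R$ after clearing denominators. This gives $hf=h'g$ with $h,h'\in R[z]$ not both
zero. As $R[z]$ is a domain, this common multiple is nonzero.
\end{proof}

\begin{prop}\label{prop:ring}
For every field $K$ there are a division ring $D_K\supseteq K$, elements
$x,y,u,v\in D_K$ satisfying \eqref{eq:comm}, and a $K$-linear map
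$f\mapsto\widehat f$ from the functions $\N^2\to K$ into $D_K$, such that:
\begin{enumerate}[(i)]
\item $X\widehat f$ and $Y\widehat f$ are the images of the shifted functions
$f(m+1,n)$ and $f(m,n+1)$;
\item $U\widehat f$ depends only on the values $f(0,n)$, and $V\widehat f$ only on
the values $f(m,0)$;
\item $\widehat f\,[m,n]=f(m,n)$ for all $m,n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A$ be the ring of all formal power series over $K$ in commuting variables
$a_0,a_1,\dots$ and $b_0,b_1,\dots$, with arbitrary infinite combinations of
monomials allowed. It is a domain, since two nonzero series stay nonzero when all
variables outside a suitable finite set are sent to $0$. Consider its derivations
\[
\alpha_m=\frac{\partial}{\partial a_m},\qquad
\beta_n=\frac{\partial}{\partial b_n},\qquad
\xi=\sum_{m\ge0}a_m\alpha_{m+1},\qquad
\eta=\sum_{n\ge0}b_n\beta_{n+1}.
\]
The sums make sense because a monomial is divisible by only finitely many
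variables. We have
\begin{equation}\label{eq:brackets}
[\xi,\alpha_m]=-\alpha_{m+1},\qquad[\eta,\beta_n]=-\beta_{n+1},
\end{equation}
and all other pairs of these derivations commute.

Apply Lemma~\ref{lem:ore} to the $\alpha_m$ and $\beta_n$. This gives a left Ore
domain $B=A[u_0,v_0,u_1,v_1,\dots]$ with $[u_m,g]=\alpha_m(g)$ and
$[v_n,g]=\beta_n(g)$ for $g\in A$. Extend $\xi$ and $\eta$ to derivations of $B$ by
\[
\xi(u_m)=-u_{m+1},\qquad\xi(v_n)=0,\qquad\eta(u_m)=0,\qquad\eta(v_n)=-v_{n+1}.
\]
These rules respect the defining relations of $B$. Indeed, the prescribed values
commute with all $u_m$ and $v_n$, and applying $\xi$ to $[u_m,g]=\alpha_m(g)$ gives
$-\alpha_{m+1}g+\alpha_m\xi g=\xi\alpha_mg$, which is \eqref{eq:brackets}. The
other relations follow in the same way from \eqref{eq:brackets} and the
commutation of the remaining pairs. The two extensions commute, since the
derivation $[\xi,\eta]$ vanishes on $A$ and on all $u_m,v_n$.

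Apply Lemma~\ref{lem:ore} again, to $\xi$ and $\eta$. This gives a left Ore domain
$B[x,y]$, and we let $D_K$ be its division ring of fractions. Put $u=u_0$ and
$v=v_0$. Then \eqref{eq:comm} holds, and $X,Y,U,V$ act on $A$ as
$\xi,\eta,\alpha_0,\beta_0$. Finally, set
\[
\widehat f=\sum_{m,n}f(m,n)\,a_mb_n\in A .
\]
Since $\xi$ sends $a_{m+1}$ to $a_m$ and kills $a_0$ and all $b_n$, and
symmetrically for $\eta$, we get (i). The formulas
$U\widehat f=\sum_nf(0,n)b_n$ and $V\widehat f=\sum_mf(m,0)a_m$ give (ii). They
also give $UV\widehat f=f(0,0)$, which together with (i) proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:undec}}
Fix the machine of Theorem~\ref{thm:minsky}. For $N\in\N$, let $\PP_N$ be the
following system in the unknowns $x,y,u,v,t_0,\dots,t_r$. It consists of
\eqref{eq:comm}, the equation
\[
t_1[N,0]=1,
\]
and, for each state $q$, the equations in the middle column below. For
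instructions on the counter $n$, replace $X,U$ by $Y,V$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{instruction at }q&\text{equation}&\text{consequence, by \eqref{eq:array}}\\\hline
\text{halt }(q=0)&t_0=0&t_0[m,n]=0\\\hline
\text{add $1$ to $m$, go to $q'$}&t_q=Xt_{q'}&t_q[m,n]=t_{q'}[m+1,n]\\\hline
\text{if $m=0$, go to $q'$;}&Ut_q=Ut_{q'}&t_q[0,n]=t_{q'}[0,n]\\
\text{otherwise subtract $1$, go to $q''$}&Xt_q=t_{q''}&t_q[m+1,n]=t_{q''}[m,n]
\end{array}
\]

Suppose the machine halts from $(1,N,0)$. In any solution of $\PP_N$, the last
column says that the value $t_q[m,n]$ attached to a configuration $(q,m,n)$ is
unchanged by each step of the machine, and is $0$ in the halting state. Hence
$1=t_1[N,0]=0$. So $\PP_N$ is solvable in no division ring, and by
Theorem~\ref{thm:VS}(ii) no member of $\M(\PP_N)$ is skew-linear.

Suppose instead that the machine does not halt from $(1,N,0)$. Define
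\[
f_q(m,n)=\begin{cases}0&\text{if the machine halts from }(q,m,n),\\
1&\text{otherwise.}\end{cases}
\]
This value is also unchanged by each step and is $0$ in the halting state, so the
functions $f_q$ satisfy the identities in the last column. By
Proposition~\ref{prop:ring}(i) and (ii), the elements $t_q=\widehat{f_q}$ of $D_K$
satisfy the equations in the middle column, and by (iii) we have
$t_1[N,0]=f_1(N,0)=1$. So $\PP_N$ is solvable in $D_K$, and by
Theorem~\ref{thm:VS}(i) some member of $\M(\PP_N)$ is representable over $D_K$.

The finite set $\M(\PP_N)$ is computable from $N$. An algorithm for
representability over members of $\mathcal D$ would therefore decide whether the
machine halts from $(1,N,0)$, contradicting Theorem~\ref{thm:minsky}. \qed

\section{Characteristic sets}\label{sec:char}

The \emph{multilinear characteristic set} of a matroid consists of the
characteristics of the fields over which it is multilinear. As in \cite{KPY}, the
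example below comes from the Weyl algebra.

\begin{theorem}\label{thm:char}
Some matroid has an infinite multilinear characteristic set that omits $0$. A
multilinear characteristic set that contains $0$ contains all but finitely many
primes.
\end{theorem}

\begin{proof}
Let $\PP$ be the equation $[u,a]=1$. A solution in $M_c(\F)$ forces $c=0$ in $\F$,
by taking traces. So no member of $\M(\PP)$ is multilinear in characteristic $0$.

For a prime $p$, adjoin $u$ to $\F_p[a]$ using the derivation $d/da$. The result
is a domain, free of rank $p^2$ over its central subring $\F_p[a^p,u^p]$. Extending
scalars to $\F=\F_p(a^p,u^p)$ gives a domain of dimension $p^2$ over $\F$, hence a
division ring, in which $\PP$ is solvable. Some member of $\M(\PP)$ is representable
over it, and restricting scalars gives a representation of order $p^2$ over $\F$.
Since $\M(\PP)$ is finite, one member serves for infinitely many $p$.

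For the second claim, write a multilinear representation in characteristic $0$ as
a block matrix. Let $R$ be the ring generated by its entries and the inverses of
its nonzero minors. By the Nullstellensatz, $R$ maps to a number field. Being
finitely generated, it maps into $\mathcal O[1/n]$, where $\mathcal O$ is the ring
of integers of that field and $n\ge1$. Thus $R$ maps to a field of characteristic
$p$ for every prime $p\nmid n$. Such a map sends nonzero minors to nonzero minors,
so it preserves the ranks of all submatrices.
\end{proof}

\section{A skew-linear matroid that is not multilinear}\label{sec:nonmulti}

\begin{theorem}\label{thm:nonmulti}
For every field $K$, some matroid of rank $3$ is representable over $D_K$ but is
not multilinear over any field.
\end{theorem}

The point is that an array of infinite rank cannot occur in a finite-dimensional
algebra, and that finitely many equations suffice to force one.

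\begin{proof}
Let $\PP$ be the system in the unknowns $x,y,u,v,t$ that consists of
\eqref{eq:comm} and
\[
XYt=t,\qquad UYt=0,\qquad UVt=1 .
\]
By Proposition~\ref{prop:ring}, it is solved in $D_K$ by $t=\widehat f$, where
$f(m,n)$ is $1$ for $m=n$ and $0$ otherwise. So some member of $\M(\PP)$ is
representable over $D_K$.

If that matroid were multilinear over a field $\F$, then $\PP$ would have a
solution in some $M_c(\F)$. By \eqref{eq:array}, this solution satisfies
\[
t[m+1,n+1]=t[m,n],\qquad t[0,n+1]=0,\qquad t[0,0]=1 .
\]
Hence $t[m,m]=1$, and $t[m,n]=0$ for $n>m$. As $M_c(\F)$ is finite-dimensional,
there is a finite linear relation $\sum_{n\ge m}\lambda_nY^nt=0$ with
$\lambda_n\in\F$ and $\lambda_m\ne0$. Applying the linear map $UVX^m$ gives
$0=\sum_{n\ge m}\lambda_n\,t[m,n]=\lambda_m\cdot1$, a contradiction.
\end{proof}

\end{document}
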